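# Homogeneous 2-nondegenerate CR models in ℂ⁴ and ℂ⁵

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the homogeneous 2-nondegenerate model hypersurfaces in $\mathbb C^5$. The list consists of 38 individual models, three one-parameter families and one two-parameter family, all with explicit equations. The same method shows that there are ten models in $\mathbb C^4$, one more than the existing classification states. We also classify the pseudoconvex models with one-dimensional Levi kernel in every dimension.

## 1. Introduction

All hypersurfaces are real-analytic germs. "Homogeneous" means locally homogeneous, and "2-nondegenerate" includes constant Levi rank.

### Known results

Porter and Zelenko [PZ] constructed the maximally symmetric models for regular CR symbols. Sykes and Zelenko [SZ1] introduced modified symbols. They also showed that a generic pseudoconvex symbol with one-dimensional Levi kernel has no homogeneous model.

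The main theorem of Sykes [S] states that there are exactly nine homogeneous models in $\mathbb C^4$, each being the unique most symmetric homogeneous structure of its type. In $\mathbb C^5$, [S] gives 20 examples but no classification.

Gregorovič, Kolář and Sykes [GKS] attached a model to each point of a 2-nondegenerate hypersurface, and bounded the symmetry dimension by that of the model. Gregorovič and Sykes [GS] gave a normal form for models in $\mathbb C^4$ and equations for the nine models of [S]. I know of no previous classification in $\mathbb C^5$.

### Notation

Let $(V,\omega)$ be a real symplectic space with Darboux basis $e_1,\dots,e_m,f_1,\dots,f_m$ and coordinates $(x,p)$. Put $h(v,w)=i\omega(v,\bar w)$. Let $D$ be the set of Lagrangians $L\subset V_{\mathbb C}$ with $L\cap\bar L=0$, that is, with $h|_L$ nondegenerate. A complex symmetric matrix $\tau$ represents the Lagrangian $\{p=\tau x\}$, on which $h=2\operatorname{Im}\tau$.

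A germ $Z=\{\tau(z)\}$ of an $r$-dimensional complex submanifold of $D$ defines the **model**
$$M_Z:\quad \operatorname{Im}w=(\operatorname{Im}u)^T(\operatorname{Im}\tau(z))^{-1}\operatorname{Im}u,\qquad (w,u,z)\in\mathbb C\times\mathbb C^m\times\mathbb C^r.\tag{1}$$
It has Levi rank $m$. As explained in §2, these are the models of [GKS], and the homogeneous ones are the flat structures of [S].

We write $[\tau_{11},\tau_{12};\tau_{22}]$ and $[\tau_{11},\tau_{12},\tau_{13};\tau_{22},\tau_{23};\tau_{33}]$ for symmetric matrices. All listed curves are germs at $z=i$. The sum $\oplus$ is the block sum with a common parameter $z$, and $-Z$ is the curve $-\tau(z)$.

**Table 1.** The last three columns are used in §§5–6. Here $\alpha,\beta\in\mathbb R$.

| | $\tau(z)$ | weights | $n(x,p)$ | $(k,d,\nu)$ |
|---|---|---|---|---|
| O | $[i]$ | $0$ | $0$ | $(0,0,0)$ |
| C | $[z]$ | $-1$ | $x_1^2$ | $(1,1,1)$ |
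| II | $[0,z;i]$ | $-2,0$ | $2x_1x_2$ | $(2,2,1)$ |
| III | $[\frac{z^3}3,\frac{z^2}2;z]$ | $-3,-1$ | $2x_1p_2+x_2^2$ | $(4,4,2)$ |
| VII | $[z,i;0]$ | $-1,1$ | $x_1^2$ | $(0,1,0)$ |
| VIII | $[\frac{z^3}3,z;0]$ | $-3,1$ | $2x_1x_2+p_2^2$ | $(2,3,2)$ |
| A₁ | $[\frac{z^5}{20},\frac{z^4}8,\frac{z^3}6;\frac{z^3}3,\frac{z^2}2;z]$ | $-5,-3,-1$ | $2x_1p_2+2x_2p_3+x_3^2$ | $(9,9,3)$ |
| A₂ | $[\frac{2z^5}{15},\frac{5z^4}{24},\frac{z^2}2;\frac{z^3}3,z;0]$ | $-5,-3,1$ | $2x_1p_2+2x_2x_3+p_3^2$ | $(7,8,3)$ |
| A₃ | $[\frac{2z^5}{15},\frac{z^3}3,z;z,0;0]$ | $-5,-1,3$ | $2x_1x_3+x_2^2+2p_2p_3$ | $(3,6,3)$ |
| A₄ | $[\frac{z^3}3,\frac{z^2}2,i;z,0;0]$ | $-3,-1,3$ | $2x_1p_2+x_2^2$ | $(1,4,1)$ |
| A₅ | $[0,\frac{z^2}2,z;iz^2,iz;i]$ | $-2,-2,0$ | $2x_1x_3+2x_2p_3$ | $(4,4,2)$ |
| A₆ | $[0,\frac{z^2}2,z;i,0;0]$ | $-4,0,2$ | $2x_1x_3+2x_2p_3$ | $(2,4,2)$ |
| $\mathrm P_{\alpha,\beta}$ | $[\frac{\alpha z^3}3,\frac{(\beta+i\alpha)z^2}2,z;(1-\frac{2\alpha}3+2i\beta)z,i;0]$ | $-3,-1,1$ | $2x_1x_3+\alpha p_3^2+2\beta x_2p_3+(1+\frac\alpha3)x_2^2$ | $(3,\le4,1)$ |

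With $\xi=(x_1+ix_2)/\sqrt2$ and $\eta=(x_1-ix_2)/\sqrt2$, the remaining curves are
$$\begin{aligned}
\mathrm I&:\ \tau=[-\tfrac i2z^2,z;i],\\
\mathrm{VI}&:\ \tau=i(\mathrm{Id}-2vv^T),\quad v=(\cos z,\sin z)^T,\\
\mathrm A_7&:\ \tau=i(\mathrm{Id}-2vv^T),\quad v=(\cos^2z,\sqrt2\sin z\cos z,\sin^2z)^T,\\
\mathrm A_8&:\ \tau=[i,2z^2,2iz;-4z,-i;0],\\
\mathrm K_\kappa&:\ \tau=[\tfrac i2(\kappa-1)z^2,z,i;i,0;0],&&\kappa\ge0,\\
\mathrm T^+_\theta&:\ x^T\tau x=z^2\xi^2+2e^{i\theta}z^{-1}\eta x_3,&&0<\theta\le\pi/4,\\
\mathrm T^-_\rho&:\ x^T\tau x=z^2\xi^2-\tfrac i2\rho^2z^2\eta^2+2\rho z\eta x_3+ix_3^2,&&0<\rho<\sqrt2.
\end{aligned}$$

### New results

**Theorem 1.** Every homogeneous 2-nondegenerate model in $\mathbb C^5$ is equivalent to $M_Z$ for exactly one $Z$ in the following list, and all these models are homogeneous.

*Levi rank 3:*

- the eight sums C⊕O⊕O, C⊕O⊕−O, C⊕−O⊕−O, C⊕C⊕±O, C⊕−C⊕O, C⊕C⊕±C;
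- the twelve sums J⊕±O and J⊕±C, with J ∈ {II, III, VIII};
- the four sums I⊕O, VI⊕O, VII⊕O, VII⊕C;
- the eight curves A₁, …, A₈;
- the families $\mathrm K_\kappa$, $\mathrm T^+_\theta$, $\mathrm T^-_\rho$ and $\mathrm P_{\alpha,\beta}$.

*Levi rank 2:* six surfaces, namely

- $\{\tau_{12}=0\}$ and $\{\tau_{22}=i\}$, each with either sign of $\det\operatorname{Im}\tau$;
- $\{\tau_{22}=0\}$ and $\{\tau_{11}+\tau_{22}=0\}$.

**Theorem 2.** There are exactly ten homogeneous 2-nondegenerate models in $\mathbb C^4$. They are I, II, III, C⊕±O, C⊕±C, VI, VII and VIII. The last one is missing from the lists in [S] and [GS]. Its equation is
$$\operatorname{Im}w=\frac{2\operatorname{Im}u_1\operatorname{Im}u_2}{\operatorname{Im}z}-\frac{\operatorname{Im}(z^3)\,(\operatorname{Im}u_2)^2}{3(\operatorname{Im}z)^2}.$$

Thus $\mathbb C^5$ is the first dimension in which homogeneous models have continuous moduli.

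**Theorem 3.** For every $m\ge1$ there are exactly $m$ pseudoconvex homogeneous models in $\mathbb C^{m+2}$ with one-dimensional Levi kernel. They are given by $\tau=z\,\mathrm{Id}_j\oplus i\,\mathrm{Id}_{m-j}$, $1\le j\le m$.

The uniqueness statement of [S] also holds in every dimension.

**Theorem 4.** Let $M$ be 2-nondegenerate, with model $M_Z$ at the base point. If $M$ is homogeneous, so is $M_Z$. Equality holds in the bound $\dim\mathfrak{hol}(M)\le\dim\mathfrak{hol}(M_Z)$ of [GKS] if and only if $M$ is equivalent to $M_Z$.

As in [S], we classify the models, not all homogeneous hypersurfaces. We do not tabulate the symmetry dimensions in $\mathbb C^5$.

## 2. Reduction to the Lagrangian Grassmannian

Call two germs in $D$ *equivalent* if they are related by $CSp(V)$, with negative multipliers allowed. Call them *symplectically equivalent* if they are related by $Sp(V)$. A *symmetry* of $Z$ is an element of $\mathfrak{sp}(V)$ tangent to $Z$. The germ $Z$ is *homogeneous* if its symmetries are transitive on it.

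We use the following construction of [SZ1]. Let $\pi$ be the projection of $M$ onto the local leaf space of its Levi foliation. This space is a contact manifold. Let $V$ be its contact hyperplane at the image of the base point. For $q$ on the leaf through the base point, put
$$L(q)=\pi_*T^{0,1}_qM\in D.$$
The map $q\mapsto L(q)$ is holomorphic by integrability, and it is an immersion by 2-nondegeneracy. Its image $Z(M)$ is a CR invariant up to equivalence.

**Proposition 5.** We have $Z(M_Z)=Z$. Two models are CR equivalent if and only if their germs $Z$ are equivalent. If $M$ is homogeneous, so is $Z(M)$. If $Z$ is homogeneous, so is $M_Z$.

*Proof.* Parametrize (1) by $u=p-\tau(z)x$ and $w=t+x^T\tau(z)x$, with $t,x,p$ real. Then
$$T^{0,1}M_Z=\{dz=0,\ dp=\tau(z)\,dx,\ dt+2x^Tdp=0\}.$$
So $M_Z$ is the product of the Heisenberg group of $V$ with $Z$, carrying the Heisenberg-invariant CR structure $L\oplus T^{0,1}_LZ$. This gives $Z(M_Z)=Z$. Since $CSp(V)$ acts on the Heisenberg group by automorphisms, the second and fourth assertions follow.

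Suppose $M$ is homogeneous. Its infinitesimal symmetries tangent to the leaf at the base point are transitive on that leaf. They project to contact fields vanishing at the image point. Their linearizations lie in $\mathfrak{csp}(V)$ and are transitive on $Z(M)$. Scalars act trivially on $D$, so $Z(M)$ is homogeneous. ∎

An abstract reduced modified symbol with the subalgebra property, in the sense of [S], is the complexification of $\mathfrak{heis}(V)\rtimes\mathfrak s_0$. Here $\mathfrak s_0\subset\mathfrak{csp}(V)$ has a complex submanifold $Z\subset D$ as a local orbit. The associated flat structure is the product just described. Hence the flat structures of [S] are exactly the homogeneous $M_Z$.

Equation (1) says that $h$ degenerates on the Lagrangian $\left(\begin{smallmatrix}w&u^T\\u&\tau\end{smallmatrix}\right)$ of a symplectic space of dimension $2m+2$. In a Darboux basis adapted to $V_{\mathbb C}=L\oplus\bar L$, this condition becomes the general model equation of [GKS, Theorem 1.2]. So the $M_Z$ are exactly the models of [GKS].

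*Proof of Theorem 4.* By [GKS, Theorem 1.1], $M$ can be written as a model $M_0$ plus terms of weight greater than 2, where $w,u,z$ have weights $2,1,0$. Put $E=2w\partial_w+u\partial_u$ and $\delta_t=\exp tE$.

The hypersurfaces $\delta_tM$ have the same Levi rank, the same leaf $\{u=w=0\}$ and the same germ $Z$. They converge to $M_0$ with all derivatives as $t\to\infty$. Hence $Z(M_0)=Z(M)$, and the homogeneity statement follows from Proposition 5.

For the equality case we use the grading field. Stepanova [St, Theorem 6] uses this idea for positive weights and asks about zero weights.

Taking lowest-weight terms embeds $\operatorname{gr}\mathfrak{hol}(M)$ in $\mathfrak{hol}(M_0)$. If the dimensions agree, some $E'\in\mathfrak{hol}(M)$ equals $E$ plus terms of weight at least 1. The maps $\psi_t=\delta_t\circ\exp(-tE')$ form the flow of the time-dependent field $(\delta_t)_*(E-E')$. This field vanishes at $0$ and is $O(e^{-t})$ on a fixed polydisc. So $\psi_t$ converges near $0$ to a biholomorphism. Since $\psi_t(M)\subset\delta_tM$, the limit maps $M$ to $M_0$. ∎

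Since $r\le m(m+1)/2$, Theorems 1 and 2 reduce to classifying homogeneous curves for $m\le3$ and homogeneous surfaces for $m=2$.

## 3. Homogeneous curves

**Lemma 6.** The vector fields induced on a homogeneous curve by its symmetries contain, in a suitable coordinate, one of the following transitive algebras:

- **(S)** $\mathfrak{su}(2)$;
- **(E)** $\langle\partial_z,i\partial_z\rangle_{\mathbb R}$;
- **(H)** $\langle\partial_z,z\partial_z\rangle_{\mathbb R}$, with base point $z=i$.

*Proof.* By Lie's classification of transitive algebras in one variable, the fields form a real subalgebra of $\mathfrak{sl}_2(\mathbb C)$. If it is not solvable, it is $\mathfrak{su}(2)$, $\mathfrak{sl}_2(\mathbb R)$ or $\mathfrak{sl}_2(\mathbb C)$, and the claim is clear.

Otherwise it consists of affine fields. If it contains all translations, we have (E). If it contains none, it is abelian, and we have (E) after straightening. If its translations are $\mathbb R\partial_z$, it normalizes this line, and we have (H). ∎

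Write $\Sigma=\bigcap_{L\in Z}L$ for the space of *constant vectors*. It is preserved by all symmetries. For $m\le3$ and $L\in D$, the form $h|_L$ has no isotropic plane.

Put $s_j=e_j+if_j$ and $s_j^*=\frac i2\bar s_j=f_j+\frac i2s_j$, so that $\omega(s_j,s_j^*)=1$.

Suppose that $0\ne g\in\Sigma$ and $h(g,g)=0$. Then $U=\langle g,\bar g\rangle$ is an $\omega$-isotropic plane. For $m=3$, let $\sigma(L)$ be the image of $L\cap U^\perp$ in $U^\perp/U$. This is a line on which $h\ne0$.

**Lemma 7.**

(a) Let $m=2$. In a suitable Darboux basis, the elements of $D$ containing $g$ are $[b,i;0]$, $b\in\mathbb C$. Every invertible affine map of $b$ is induced by $Sp(V)$.

(b) Let $m=3$. Suppose that $\sigma$ is constant on the curve $Z$, and that the symmetries preserving $\mathbb Cg$ are transitive. Then $Z$ is equivalent to VII⊕O or to some $\mathrm K_\kappa$. These curves are homogeneous and pairwise inequivalent.

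*Proof.* Choose the basis so that $g=e_m+if_1$, and put $e=e_1+if_m$. In (b), also arrange $\sigma=\mathbb Cs_2$, changing the sign of $\omega$ if necessary. Inside $g^\perp/g$, the Lagrangians in question are
$$\langle e+bf_1\rangle\quad(m=2),\qquad\langle s_2+af_1,\ e+as_2^*+bf_1\rangle\quad(m=3).$$
The second is $\tau=[b-\frac i2a^2,a,i;i,0;0]$.

Identify $\mathfrak{sp}(V_{\mathbb C})$ with $S^2V_{\mathbb C}$. For $v\in g^\perp$, the real element $\bar gv+g\bar v$ preserves $\mathbb Cg$ and acts on $g^\perp/g$ as $-2if_1v$. These elements generate all symplectic maps of $g^\perp/g$ that preserve $\mathbb Cf_1$ and act trivially on $f_1^\perp/f_1$. Together with rotations of $\langle e_2,f_2\rangle$, they give all the maps
$$(a,b)\mapsto(te^{i\vartheta}a+c_1,\ t^2b+c_2a+c_3),\qquad t\in\mathbb C^*,\ \vartheta\in\mathbb R,\ c_j\in\mathbb C.\tag{2}$$
Omitting $a$ proves (a).

Conversely, an element of $CSp(V)$ preserving $\mathbb Cg$ and $\sigma$ has positive multiplier. After scaling, it acts on $U^\perp/U$ by a rotation and preserves $\mathbb Cf_1\subset g^\perp/g$. So it acts by one of the maps (2).

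If $a$ is constant on $Z$, we obtain VII⊕O. Otherwise, by homogeneity, $Z$ is a graph $b=\phi(a)$. The quantity $|\phi''|$ is invariant under (2), so it equals a constant $\kappa$. Thus $\phi''$ is constant, and (2) reduces $\phi$ to $i\kappa a^2/2$. This is $\mathrm K_\kappa$.

Every translation of $a$ extends to a map (2) preserving this parabola, so $\mathrm K_\kappa$ is homogeneous. For it $\Sigma=\mathbb Cg$, so $\kappa$ is an invariant. For VII⊕O we have $\dim\Sigma=2$. ∎

## 4. Types (S) and (E) for $m\le3$

### Type (S)

By Levi's theorem, $\mathfrak{su}(2)$ lifts to an algebra of symmetries. After symplectic conjugation it lies in $\mathfrak u(m)$. So $V$ is $\mathbb C^2$, or $\mathbb C^2\oplus\mathbb C$, or $S^2\mathbb C^2=\mathbb R^3\otimes\mathbb R^2$.

The stabilizer of the base point $L$ in $\mathfrak{sl}_2(\mathbb C)$ is a Borel subalgebra. Hence $L$ is a sum of weight spaces for the isotropy circle and is stable under the raising operator. If $L$ contained a vector of the lowest weight, a dimension count would make it $\mathfrak{sl}_2$-invariant. So $L$ is the whole top weight space, together with a non-real line of weight zero when $m=3$.

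For $V=\mathbb C^2$ this gives one curve up to symplectic equivalence. For $\mathbb R^3\otimes\mathbb R^2$ it gives one up to equivalence, because $GL_2(\mathbb R)\subset CSp(V)$ is transitive on the possible lines.

The matrix $i(\mathrm{Id}-2vv^T)$, with $v^Tv=1$, represents
$$\mathbb C(v,-iv)\oplus\{(x,ix):x^Tv=0\}.$$
Thus VI and A₇ are the $SU(2)$-orbits given by $\mathbb P^1$ and by the Veronese conic. Type (S) therefore yields exactly **VI, VI⊕O and A₇**. The sign of O is immaterial, since VI and −VI are symplectically equivalent.

### Type (E)

Let $\mathfrak c$ be a Cartan subalgebra of the algebra of symmetries that induce translations. It is nilpotent and maps onto the translations. We use the following observation.

> (∗) If $\mathfrak c$ acts on a real plane, every equivariant holomorphic map from $Z$ to the complex projective line of that plane is constant.

Indeed, nilpotent subalgebras of $\mathfrak{pgl}_2(\mathbb R)$ have dimension at most one.

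Suppose $h|_\Sigma$ is degenerate. Its radical is an invariant null line $\mathbb Cg$, and for $m=3$ the line $\sigma$ is constant by (∗). Lemma 7 gives **VII, VII⊕O or $\mathrm K_\kappa$**.

If $h|_\Sigma$ is nondegenerate, $Z$ splits invariantly into copies of ±O and a curve of type (E) without constant vectors. So assume from now on that $\Sigma=0$.

*The algebra $\mathfrak c$ is abelian.* Otherwise $[\mathfrak c,\mathfrak c]$ contains a central element $K\neq0$. It is nilpotent by Lie's theorem. It preserves each $L\in Z$, and is nonzero and skew-Hermitian there. Its last nonzero power $K^j$ has $h$-isotropic image in $L$, so $K^jL$ is a line and $K^jV$ is a real plane. By (∗), this line is constant, contradicting $\Sigma=0$.

Choose $X_1,X_2\in\mathfrak c$ inducing $\partial_z$ and $i\partial_z$. Put $X=(X_1-iX_2)/2$ and $Y=\bar X$. Then
$$[X,Y]=0,\qquad YL\subset L,\qquad Z=\{e^{tX}L\}.\tag{3}$$
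Conversely, (3) implies homogeneity, since $e^{tX}L=e^{tX+\bar tY}L$.

The spaces $e^{tX}L$ span $\Sigma^\perp=V_{\mathbb C}$. So $Y$ and $Y|_L$ have the same minimal polynomial, of degree at most $m$. This polynomial is even or odd, because $Y$ is skew for $\omega$. After rescaling $X$, it is $t^2$, $t^2-1$, $t^3-t$ or $t^3$, and it is also the minimal polynomial of $X$.

**Case $t^2$.** The space $\operatorname{im}Y$ has dimension at most 3 and $X^2=0$, so $XY$ has rank at most 1. But $\omega(XY\cdot,\cdot)$ is skew and so has even rank. Hence $XY=0$ and $0\ne YL\subset\Sigma$, a contradiction.

In the next two cases, let $V_b=\ker(Y-b)$ for an eigenvalue $b$. The space $L_b=L\cap V_b$ generates $V_b$ under $X$, and $0\neq L_b\ne V_b$. Conjugation exchanges the joint eigenvalues $(a,b)$ and $(b,a)$ of $(X,Y)$.

**Case $t^2-1$.** Here $\dim V_{\pm1}=m$, and one of $L_{\pm1}$ is a line. So $m=2$, and all four pairs $(\pm1,\pm1)$ occur. Replacing $X$ by $-X$ if necessary, assume that $h>0$ on the eigenline $(-1,1)$.

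Choose a Darboux basis in which $f_1,e_1,s_2,s_2^*$ have eigenvalues $(1,1),(-1,-1),(-1,1),(1,-1)$. Then $L=\langle e_1+zs_2^*,\ s_2+zf_1\rangle$ with $z\ne0$, which is the curve I. We did not rescale $\omega$, so −I is symplectically equivalent to I. This case contributes **I and I⊕O**.

**Case $t^3-t$.** Now $m=3$, and each $V_b$ is a plane on which $X$ has two distinct eigenvalues. By symmetry under negation and conjugation, the joint eigenvalues are $(\pm1,0)$, $(0,\pm1)$ and $\pm(\epsilon,1)$ for one sign $\epsilon$. Choose corresponding eigenvectors $u_\pm,\bar u_\pm,w_\pm$, and scale $\omega$, so that
$$L=\langle u_++u_-,\ \bar u_++w_+,\ \bar u_-+w_-\rangle,\qquad\omega(u_+,u_-)=1.$$
Since $L$ is Lagrangian, $\omega(w_+,w_-)=-1$. Reality of $\omega$ then gives
$$\bar w_\pm=c^{\pm1}w_\pm,\ |c|=1\quad(\epsilon=1);\qquad \bar w_\pm=ic^{\pm1}w_\mp,\ c\in\mathbb R^*\quad(\epsilon=-1).$$

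The first basis vector of $L$ is $h$-null. Its orthogonal complement in $L$ is spanned by itself and the sum of the other two basis vectors. The value of $h$ on that sum is a nonzero multiple of $c-c^{-1}$. So $L\in D$ exactly when $c\ne\pm1$.

Given $L$ and $\pm X$, two freedoms remain. Multiplying $u_\pm$ by a common real or imaginary number replaces $c$ by $c$ or $-c$. Changing the sign of $X$ replaces $c$ by $c^{-1}$. So we can normalize uniquely to
$$c=e^{-2i\theta},\ 0<\theta\le\pi/4,\qquad\text{or}\qquad c=-\rho^2/2,\ 0<\rho<\sqrt2.$$

These values are realized by $u_+=(e_1-ie_2)/\sqrt2$ and $u_-=(f_1+if_2)/\sqrt2$, with $(w_+,w_-)=(e^{i\theta}f_3,e^{-i\theta}e_3)$ or $(\rho s_3^*,s_3/\rho)$ respectively. With $z=e^{-t}$, the curve is
$$\langle u_++z^2u_-,\ \bar u_++z^{-\epsilon}w_+,\ \bar u_-+z^{\epsilon}w_-\rangle.\tag{4}$$
This is **$\mathrm T^+_\theta$ or $\mathrm T^-_\rho$**.

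**Case $t^3$.** Here $L=\langle v,Yv,Y^2v\rangle$ for some $v$, and $V_{\mathbb C}=\mathcal Rv$, where $\mathcal R=\mathbb C[X,Y]\subset\operatorname{End}V_{\mathbb C}$. So $\mathcal R$ is a local algebra of dimension 6. Its socle is a line, because $\ker X\cap\ker Y=(XV_{\mathbb C}+YV_{\mathbb C})^\perp$.

Since $Y^2v\notin\Sigma$, we have $XY^2\ne0$. Since $Y^2$ has rank at most 2, we have $X^2Y^2=0$. Thus each of the conjugate elements $X^2Y$ and $XY^2$ spans the socle. Multiply $X$ by a phase so that $X^2Y=XY^2=:4\delta$.

Then $X^2-XY+Y^2$ lies in the socle. It is $\omega$-self-adjoint while $\delta$ is skew, so it vanishes. Hence $1,X,Y,X^2,Y^2,\delta$ is a basis of $\mathcal R$.

Write $v=e^{q}v_0$ with $q\in\mathcal R$ and $v_0$ a real generator. We have $\mathcal R=\mathcal R_{\mathbb R}+\mathbb C[Y]+i\mathbb R\delta$. Changing $v$ and $v_0$, we may therefore assume $v=(1+ia\delta)v_0$ with $a$ real. Here $a\ne0$, since $L\cap\bar L=0$. Real rescalings of $X$ and $\omega$ give $a=1$ and $\omega(v_0,\delta v_0)=1$.

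The functional $q\mapsto\omega(v_0,qv_0)$ vanishes on even polynomials. It vanishes on $Y$ because $\omega(v,Yv)=0$, and on $X$ by conjugation. This determines $\omega$, and a real Darboux basis is given by
$$v_0=e_1,\qquad\delta v_0=f_1,\qquad Xv_0=e_2+if_3,\qquad X^2v_0=2i(e_3+if_2).$$
Conversely, these formulas define a solution of (3). The space $e^{zX}L$ is spanned by
$$e_1+if_1+z(e_2+if_3)+iz^2(e_3+if_2),\qquad e_2-if_3-4zf_2+2z^2f_1,\qquad e_3-if_2+2izf_1.$$
Row reduction gives **A₈**.

## 5. Type (H)

A *datum* consists of:

- a real grading $V=\bigoplus_{\lambda\in\mathbb R}V_\lambda$ by the eigenspaces of some $H\in\mathfrak{sp}(V)$;
- an element $N\in\mathfrak{sp}(V)$ of degree 2;
- a graded Lagrangian $F=\bigoplus F_\lambda\subset V_{\mathbb C}$ with $e^{iN}F\in D$.

Its curve is $L(z)=e^{zN}F$. The elements $N$ and $H$ induce $\partial_z$ and $2z\partial_z$, so this curve is homogeneous unless it is constant.

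**Lemma 8.** For any $m$, every curve of type (H) comes from a datum.

*Proof.* Let $H_0$ be a symmetry inducing $2z\partial_z$. Choose a symmetry $N$ inducing $\partial_z$ in the generalized 2-eigenspace of $\operatorname{ad}H_0$. Then $L(z)=e^{zN}F$ with $F=e^{-iN}L(i)$. By analytic continuation to $z=0$, the operator $H_0$ preserves $F$.

Let $H$ act by $\operatorname{Re}\mu$ on the generalized $\mu$-eigenspace of $H_0$. It lies in $\mathfrak{sp}(V)$ and satisfies $[H,N]=2N$. It is a polynomial in $H_0$, so it preserves $F$. ∎

Put $n(v)=\omega(v,Nv)$. A curve $\tau(z)$ is an orbit of $e^{zN}$ exactly when
$$x^T\tau'(z)x=n(x,\tau(z)x).\tag{5}$$
Each row of Table 1 satisfies (5), by substitution. Its entry $\tau_{jl}$ is a multiple of $z^{-(\lambda_j+\lambda_l)/2}$, where $\lambda_j$ are the listed weights. In the order of the table, $\det\operatorname{Im}\tau(i)$ equals
$$1,\ 1,\ -1,\ -\tfrac13,\ -1,\ -1,\ -\tfrac1{135},\ -\tfrac2{15},\ -1,\ -1,\ 1,\ -1,\ -1.$$
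So each row is a datum in which $e_j$ has weight $\lambda_j$. Every sum of rows, with any signs, is also a datum.

On $F$ consider the nondegenerate form $B(v,w)=h(e^{iN}v,e^{iN}w)$. For $v\in F_\lambda$ and $w\in F_\mu$,
$$B(v,w)=\frac{i(2i)^j}{j!}\,\omega(N^jv,\bar w)\quad\text{if }\lambda+\mu=-2j,\ j\in\mathbb Z_{\ge0},\tag{6}$$
and $B(v,w)=0$ otherwise.

### Proof of Theorem 3

Now $Z$ lies in the Siegel upper half-space, which is biholomorphic to a bounded domain. In types (E) and (S) the orbit would be a nonconstant holomorphic image of $\mathbb C$ or $\mathbb P^1$. So $Z$ has type (H), and $B$ is definite.

By (6), $F$ has only nonpositive integer weights. In particular it contains $V_{<0}$. Let $v\neq0$ be a real vector of weight $-j<0$. Then $\omega(N^jv,v)\ne0$, so $j$ is odd. If $j\ge3$, the Gram matrix of $v,2iNv$ is a real multiple of
$$\begin{pmatrix}1/j!&1/(j-1)!\\1/(j-1)!&1/(j-2)!\end{pmatrix},$$
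whose determinant is negative. Hence the weights of $V$ lie in $\{0,\pm1\}$.

The space $V_0$ splits off and contributes copies of O. The rest is $\tau=zQ$ with $Q$ real and definite. The rank of $\tau'$ distinguishes the resulting curves. ∎

### Classification of data for $m\le3$

We use three facts.

1. The weights $\lambda_1\le\dots\le\lambda_m$ of $F$ satisfy $\lambda_j+\lambda_{m+1-j}\le0$. Otherwise (6) makes $B$ singular. The weights of $V$ are the numbers $\pm\lambda_j$.
2. A real $N$-invariant subspace $W$ satisfies $2\dim(F\cap W_{\mathbb C})\le\dim W$, since $L(i)\cap\overline{L(i)}=0$.
3. A real graded $N$-invariant symplectic subspace $W$ splits off if $F\cap W_{\mathbb C}$ is Lagrangian in $W_{\mathbb C}$.

It suffices to treat indecomposable data. For $m\le2$ we work up to symplectic equivalence preserving $z$, so that we can form sums afterwards. Constant curves are sums of ±O.

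Join the weights $\lambda$ and $\lambda+2$ when $NV_\lambda\ne0$. This graph is symmetric under negation. If it is disconnected, indecomposability makes $V$ the sum of two graded $N$-invariant Lagrangians. By fact 2, $F$ meets each in half its dimension, so $m=2$. The curve is then constant or $[0,z;0]$, which is C⊕−C.

So assume the graph is connected. The weights of $V$ then form a symmetric string of integers with step 2. Fact 1 leaves the following possibilities for the weights of $F$.

**All weights $0$, or all weights $-1$.** The curve is constant, or $\tau=zQ$ with $Q$ real. It is a sum of ±O or of ±C.

**$(-1,1)$.** The line $F_1$ is constant and null, and the coordinate $b$ of Lemma 7(a) is affine in $z$. The curve is constant or VII. In particular, −VII and VII are symplectically equivalent with $z$ preserved.

**$(-1,-1,1)$.** The line $F_1$ is $B$-null. The plane $F_{-1}$ contains a real vector $e\neq0$, and $B(e,F_1)=0$. Since $B$ has no isotropic plane, $\omega(Ne,e)\ne0$. So $\langle e,Ne\rangle$ splits off.

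**$(-2,0)$.** Let $e_1$ span $V_{-2}$, and put $f_2=Ne_1$. Then $Nf_2=0$, so $F_0\ne\mathbb Cf_2$ by fact 2. A real change of basis gives $F_0=\mathbb C(e_2+cf_2)$ with $c\in\{0,\pm i\}$. The curve $[0,z;c]$ is C⊕−C or ±II.

**$(-2,0,0)$.** Let $e$ span $V_{-2}$, and choose $0\ne s\in F_0$ with $\omega(s,Ne)=0$. Then $B(e,e)=B(e,s)=0$, so $h(s,s)\ne0$. The plane $\langle s,\bar s\rangle$ is killed by $N$ and splits off.

**$(-3,\pm1)$, $(-5,-3,\pm1)$, $(-5,-1,3)$.** All weight spaces are lines, and $N$ is a single Jordan block. So $(V,\omega,H,N)$ is unique up to the sign of $\omega$, and $F$ is determined by its weights. We obtain ±III, ±VIII, **A₁, A₂, A₃**.

**$(-3,-1,-1)$.** Here $F$ is the complexification of $V_{<0}$. Let $e$ span $V_{-3}$. If $N^3e=0$, then $\langle e,Ne,N^2e\rangle$ contradicts fact 2. Otherwise $\langle e,\dots,N^3e\rangle$ splits off.

**$(-3,-3,\pm1)$.** The kernel of $N$ on $V_{-3}\subset F$ is nonzero. This contradicts fact 2.

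**$(-4,-2,0)$.** Since $\omega(N^2v,v)=0$ and $\dim V_{-2}=1$, we have $N^2V_{-2}=0$. For $e$ spanning $V_{-4}$, the space $\langle e,Ne,N^2e\rangle$ contradicts fact 2.

In the next three cases we use that $GL_2(\mathbb R)$ is transitive on pairs consisting of a non-real line and a real line.

**$(-2,-2,0)$.** By fact 2, $N:V_{-2}\to V_0$ is bijective. Also $F_0$ is not real: otherwise $F_0=\mathbb CNe$ with $e$ real, and $\langle e,Ne,N^2e\rangle$ contradicts fact 2. The datum is determined by $(V_0,\omega,F_0)$, so it is unique up to equivalence. It is **A₅**.

**$(-4,0,2)$.** The form $B$ is anti-triangular, so $F_0$ is not real. The datum is determined by $(V_0,\omega,F_0)$ and the real line $NV_{-2}$. It is **A₆**.

**$(-3,-1,3)$.** By fact 2, $F_3$ is not real, so neither is its annihilator $F_{-3}$. Up to the scale of $\omega$, the datum is determined by $F_{-3}$ and the real line $\ker N|_{V_{-3}}$. It is **A₄**.

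**$(-3,-1,1)$.** Let $e_1$ span $V_{-3}$, and put $f_3=Ne_1$. If $F_{-1}=\mathbb Cf_3$, then $F_1$ lies in the kernel of $B$. Hence $F_{-1}=\mathbb C(e_2+i\varepsilon f_3)$, with $e_2,f_3$ a real basis of $V_{-1}$ and $\varepsilon\in\{0,1\}$. Complete these vectors to a graded Darboux basis. Then
$$n=2x_1x_3+\alpha p_3^2+2\beta x_2p_3+\gamma x_2^2$$
with $\alpha,\beta,\gamma$ real. Solving (5) gives
$$\tau=\left[\tfrac{\alpha}3z^3,\ \tfrac{\beta+i\varepsilon\alpha}2z^2,\ z;\ (\gamma-\varepsilon\alpha+2i\varepsilon\beta)z,\ i\varepsilon;\ 0\right],\qquad\det\operatorname{Im}\tau(i)=\tfrac{\varepsilon\alpha}3-\gamma.$$

If $\varepsilon=1$, scale $\omega$ so that $\gamma-\alpha/3=1$. This is **$\mathrm P_{\alpha,\beta}$**. The vector $e_2$ is determined by $f_3$, so $(\alpha:\beta:\gamma)$ is an invariant of the datum.

If $\varepsilon=0$, then
$$\tau^{-1}=\left[0,0,\tfrac1z;\ \tfrac1{\gamma z},-\tfrac\beta{2\gamma};\ \left(\tfrac{\beta^2}{4\gamma}-\tfrac\alpha3\right)z\right].$$
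Adding a real constant symmetric matrix to $\tau^{-1}$ is a symplectic transformation. So we may remove the $(2,3)$ entry. The curve becomes the sum of ±C with ±VIII or with C⊕−C.

**$(-2,0,2)$.** The line $F_2$ is constant and null, and $\sigma=F_0$ is constant. By Lemma 7(b), a nonconstant curve is VII⊕O or $\mathrm K_\kappa$.

Forming sums and allowing an overall sign, we obtain only curves listed in Theorems 1 and 2. Together with §4, this shows that the lists of curves are complete and that all their members are homogeneous.

## 6. The listed curves are inequivalent

Each listed curve is a germ of a rational curve, and an equivalence extends to the normalizations $\mathbb P^1$. Let $\Delta\subset\mathbb P^1$ be the set where $h|_L$ degenerates.

### Curves for which $\Delta$ is a circle

For the nonconstant curves of Table 1 and their sums, $z$ is a coordinate on the normalization. Put $k=-\sum\lambda_j$. Then $\det\operatorname{Im}\tau(iy)$ is a nonzero multiple of $y^k$.

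If $k>0$, translation invariance shows that $\Delta=\mathbb{RP}^1$ and that $k$ is the generic vanishing order of $\det h$ along $\Delta$. Two further invariants are:

- the Plücker degree $d$, which is the largest degree of a minor of $\tau$;
- the generic corank $\nu$ of $h$ on $\Delta$, which is the corank of $\operatorname{Im}\tau(0)$.

All three are additive and are listed in Table 1. The invariants $(k,d,\nu)$ separate the listed curves with $k>0$, with three exceptions.

*The pair III⊕±O and A₅.* Only the former has constant vectors.

*Signs in sums.* Sums of ±C and ±O are distinguished by the signatures of $h$ on $L$ and on $\Sigma$, up to a common sign.

For J ∈ {II, III, VIII}, the two signs in J⊕±O or J⊕±C give signatures $(2,1)$ and $(1,2)$. An equivalence between them would therefore reverse the sign of $h$. Put $G=\operatorname{Im}\tau$. The $h$-self-adjoint operator $\Phi=G^{-1}\overline{\tau'}G^{-1}\tau'$ on $L$ is invariant up to a positive factor. At $z=i$ it is:

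- $0$ for O, and $1$ for C;
- a Jordan block of size 2 for II and VIII;
- diagonalizable with eigenvalues $4$ and $0$ for III.

For II and VIII, the nilpotent part of $\Phi$ gives a Hermitian form $h(\Phi_{\rm nil}\cdot,\cdot)$ of rank one. For III, $h$ is nonzero on the top eigenline of $\Phi$. In both cases we get a sign that depends only on J and changes with the sign of $h$. So no equivalence exists.

*The parameters of $\mathrm P_{\alpha,\beta}$.* We show that the curve determines its datum. Let $\mathfrak k$ be the graded ideal of symmetries that act trivially on the curve. We first show that $\mathfrak k$ has only negative degrees.

Let $K\in\mathfrak k$ have degree $j\ge0$. Both $K$ and $[N,K]$ preserve $F\cap\bar F=\mathbb Ce_1$. So $Ke_1=ce_1$ and $Kf_3=cf_3$ for some real $c$. The vector $(K-c)e_2=(K-c)(e_2+if_3)$ is real, lies in $F$, and has no component of weight $-3$. Hence it is zero, and $K=c$ on $V_{<0}$.

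If $j>0$, then $c=0$. So $K$ kills the Lagrangian $V_{<0}$ and has image in it, which forces $K=0$. If $j=0$, then $K=-c$ on $V_{>0}$, and $[N,K]=0$ by the previous case. Since $NV_{-1}\ne0$, we get $c=0$.

Now let $T$ be an equivalence onto a second member of the family, whose data we mark with tildes. It induces a real Möbius map fixing $i$. If this map is not the identity, the symmetries of the target induce two different copies of $\mathfrak{aff}(\mathbb R)$, hence all of $\mathfrak{sl}_2(\mathbb R)$. Composing $T$ with a symmetry, we may thus assume that it preserves $z$.

Then $THT^{-1}-\tilde H$ and $TNT^{-1}-\tilde N$ lie in $\tilde{\mathfrak k}$. Since $\tilde{\mathfrak k}$ is negatively graded, composing $T$ with an element of $\exp\tilde{\mathfrak k}$ makes the first difference zero. The second then has degree 2, so it is zero too. Thus $T$ is an equivalence of data, and the parameters agree.

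### Curves for which $\Delta$ is finite

For the remaining curves, the orbit is all of $\mathbb P^1$, $\mathbb C$ or $\mathbb C^*$.

For $m=2$, only VII has a constant vector. The set $\Delta$ is empty for VI and contains $z=0$ for I.

For $m=3$, the space $\Sigma$ is:

- a plane for VII⊕O;
- a null line for the $\mathrm K_\kappa$, which Lemma 7 separates;
- a non-null line for I⊕O and VI⊕O, which $\Delta$ separates;
- zero for A₇, A₈ and $\mathrm T^\pm$.

In the last group, $\tau'$ has rank 2 for A₇ and rank 3 for the others.

In a complex Darboux basis, the curve (4) is $\operatorname{diag}(z^2,z,z)$. Comparing powers of $z$ shows that the only quadratic forms vanishing on all these Lagrangians are the multiples of $x_2p_3-x_3p_2$. So the elements of $\mathfrak{sp}(V_{\mathbb C})$ preserving every point of $\mathrm T^\pm$ form the line $\mathbb CY$, and $Y$ is semisimple. This separates $\mathrm T^\pm$ from A₈, for which $Y$ is nilpotent. It also shows that the curve determines $\pm X$, and hence $\epsilon$ and the normalized value of $c$.

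This proves Theorem 2 and the Levi rank 3 part of Theorem 1.

## 7. Surfaces for $m=2$

The Lagrangian Grassmannian is the quadric with coordinates $(1:\tau_{11}:\tau_{12}:\tau_{22}:\det\tau)$. Its real bilinear form $(\cdot,\cdot)$ has signature $(3,2)$ up to sign. The group $CSp(V)$ acts through $SO(3,2)$, and $D=\{(v,\bar v)\ne0\}$.

Let $Z$ be a homogeneous surface. Its complexified symmetry algebra $\mathfrak a\subset S^2V_{\mathbb C}$ is tangent to $Z$ and has dimension at least 4.

**Step 1: $\mathfrak a$ contains a long root vector (a square $v^2$) or a short-root $\mathfrak{sl}_2$.**

If $\mathfrak a$ is not solvable, it contains a long-root, short-root or principal $\mathfrak{sl}_2$. The principal one is a maximal subalgebra, so in that case $\mathfrak a=\mathfrak{sp}_4$.

Suppose $\mathfrak a$ lies in a Borel subalgebra $\mathfrak b$ with nilradical $\mathfrak n$. If $\dim(\mathfrak a\cap\mathfrak n)\ge3$, then $\mathfrak a\supset[\mathfrak n,\mathfrak n]$, which contains the highest root vector.

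Otherwise $\mathfrak a$ maps onto $\mathfrak b/\mathfrak n$. It then contains a regular semisimple element with distinct values on the positive roots. So $\mathfrak a\cap\mathfrak n$ is spanned by two root vectors. The two short positive root vectors do not span a subalgebra, so one of the two is long.

**Step 2: $Z$ lies in a hyperplane.**

We may use complex Darboux bases. We may assume that $Z$ meets the $\tau$-chart, since its complement is a hyperplane section.

A short-root $\mathfrak{sl}_2$ acts by $\tau\mapsto g\tau g^T$. Its nonzero orbits are surfaces on which $\det\tau$ is constant, so the claim holds in this case.

Suppose $\mathfrak a$ contains non-proportional squares $v^2$ and $v'^2$. If $\omega(v,v')=0$, they act as $\partial_{11}$ and $\partial_{22}$, so $\tau_{12}$ is constant on $Z$. Otherwise they generate the fields
$$\partial_{11},\qquad2\tau_{11}\partial_{11}+\tau_{12}\partial_{12},\qquad\tau_{11}^2\partial_{11}+\tau_{11}\tau_{12}\partial_{12}+\tau_{12}^2\partial_{22}.$$
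Their determinant is $\tau_{12}^3$, so $\tau_{12}=0$ on $Z$.

Finally, suppose that the only squares in $\mathfrak a$ are the multiples of $f_2^2$, which acts as $\partial_{22}$. Then $\mathfrak a$ preserves $\mathbb Cf_2$ and acts on $\mathbb P(f_2^\perp)$ with kernel $\mathbb Cf_2^2$. The map
$$L\mapsto L\cap f_2^\perp=(1:\tau_{11}:\tau_{12})$$
sends $Z$ to a plane curve. This curve has a projective symmetry algebra of dimension at least 3 that fixes a point. Classically, only lines and conics have three independent projective symmetries, and the algebra of a conic fixes no point. So the curve is a line, as required.

**Step 3: real forms.**

Write $Z\subset\{(v,a)=0\}$. A hyperplane section is an irreducible quadric spanning $a^\perp$, so the symmetries preserve $\mathbb Ca$.

Suppose that $a$ and $\bar a$ are independent and that their span is not totally isotropic. Then the symmetries multiply $a$ by imaginary scalars. Hence $|(v,\bar a)|^2/(v,\bar v)$ is invariant, and so constant on $Z$. By polarization, $|(v,\bar a)|^2=c\,(v,\bar v)$ on all of $a^\perp$. The left side has rank 1, while the right side has rank 0 or at least 3. This is a contradiction.

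So either $[a]$ is real, of one of three types, or $a$ and $\bar a$ span a totally isotropic plane. By Witt's theorem there are exactly four classes, represented by
$$\tau_{12}=0,\qquad\tau_{11}+\tau_{22}=0,\qquad\tau_{22}=0,\qquad\tau_{22}=i.$$

Each is preserved by the real translations along it. Each is also preserved by $\tau\mapsto g\tau g^T$, where the real matrix $g$ is respectively diagonal, conformal, upper triangular, or upper triangular with $g_{22}=1$. The first three are also preserved by $\tau\mapsto-\tau$.

These maps are transitive on the part of each surface where $\det\operatorname{Im}\tau$ has a given sign. Both signs occur for the first and fourth surfaces, and only the negative sign occurs for the other two. The sign is an invariant, since it records whether $h|_L$ is definite. This gives the six surfaces and completes the proof of Theorem 1. ∎

## 8. The solution omitted in [S]

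The tenth model can be checked directly in the notation of [S]. Take $\mathscr A_0=0$ and
$$H_\ell=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\Omega=\begin{pmatrix}1/2&1\\0&-3/2\end{pmatrix}.$$
With $\Omega'=H_\ell^{-1}\Omega^TH_\ell$, one has
$$\Omega^TH_\ell A+H_\ell A\Omega=-H_\ell A,\qquad[\Omega',\Omega]+A^2+\Omega+\Omega'=0.$$
These are the subalgebra equations of [S] with $\mu_{1,1}^1=-1$.

In the last lemma of [S, §3.2], a term $4|\Omega_{2,2}|^2$ becomes $2|\Omega_{2,2}|^2$ between two displays. With the coefficient restored, the final equation there reads
$$(1-4|\Omega_{1,2}|^2)(1-|\Omega_{1,2}|^2)=0.$$
The first factor gives II and the second gives VIII. These two models have the same CR symbol, but their curves have degrees 2 and 3.
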